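\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\HH}{HH}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
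\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Noncommutative surfaces and Hilbert schemes]{Symmetric powers of noncommutative surfaces and Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmans and Raedschelders embedded the derived category of a generic noncommutative quadric into that of a deformation of the Hilbert square. We show that for every noncommutative rational surface the $k$th symmetric power of its derived category embeds, through the universal sheaf, into the derived category of its Hilbert scheme of $n$ points exactly when $n\geq 2k$, and that these symmetric powers are semiorthogonal. For a noncommutative birationally ruled surface of any genus $g$ we obtain such embeddings into a general Albanese fibre of the Hilbert scheme when $n\geq 2k+g$. As an application we prove the infinitesimal version of a conjecture of Orlov for all smooth projective surfaces.
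\end{abstract}

\maketitle

\section{Introduction}
This paper is about the symmetric powers of the derived category of a noncommutative surface, and the way they sit inside the derived categories of its Hilbert schemes of points. Three lines of earlier work meet here.

The first is commutative. If $S$ is a smooth projective surface with exceptional structure sheaf, Krug and Sosna \cite{KS} show that the universal ideal sheaf embeds $\Db(S)$ into $\Db(\Hilb^nS)$ for all $n\geq 2$.

The second concerns deformations. Orlov \cite{Orlov} embedded the derived category of a noncommutative plane into that of a commutative deformation of $\Hilb^2\PP^2$. Belmans and Raedschelders \cite[Theorem~1.1]{BR} did the same for a \emph{generic} noncommutative quadric and $\Hilb^2(\PP^1\times\PP^1)$. Their variety is the blow-up of a Grassmannian in two curves, which have to be disjoint. Both results support a conjecture of Orlov, according to which the noncommutative deformations of a smooth projective variety embed into commutative deformations of some other variety. It is asked in \cite[\S4]{BR} whether the latter can be taken to be a natural moduli space.

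The third is that a noncommutative surface $X$ deforms the Hilbert schemes in two ways. Nevins and Stafford \cite{NS} for planes, and Rains \cite{Rains,RainsBook} for birationally ruled surfaces, constructed smooth projective moduli spaces $\Hilb^nX$ of torsion-free sheaves of rank one. These are commutative deformations. On the other hand there are the symmetric powers $\Sym^k\Db(X)$ of \cite{GK}. As $\Sym^k\Db(S)\simeq\Db(\Hilb^kS)$ by \cite{BKR,Haiman}, these are noncommutative deformations, of dimension $2k$.

We show that the second kind embeds into the first. The following is a short form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $X$ be a noncommutative plane (with $g=0$), or an iterated blow-up of a noncommutative ruled surface of genus $g$. Let $n\geq g$, and let $Y$ be a general fibre of the Albanese morphism of $\Hilb^nX$, so that $Y=\Hilb^nX$ if $g=0$. The tensor powers of the universal sheaf define fully faithful functors
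\[
\Phi_k\colon\Sym^k\Db(X)\hookrightarrow\Db(Y),\qquad 0\leq 2k\leq n-g,
\]
with semiorthogonal images. If $g=0$ and $2k>n$, then $\Phi_k$ is not fully faithful.
\end{theorem}

\begin{corollary}\label{cor:quadrics}
For every noncommutative quadric $A$ and every $n\geq2$ there are a smooth projective deformation $H$ of $\Hilb^n(\PP^1\times\PP^1)$ and a semiorthogonal sequence of admissible subcategories
\[
\bigl\langle\cO_H,\ \Db(\qgr A),\ \Sym^2\Db(\qgr A),\ \dots,\ \Sym^{\lfloor n/2\rfloor}\Db(\qgr A)\bigr\rangle\subset\Db(H).
\]
\end{corollary}

Theorem~1.1 of \cite{BR} is the case $n=2$ for generic $A$. For commutative surfaces, embeddings between derived categories of Hilbert schemes can be obtained from the McKay correspondence, see \cite{KrugNakajima}, but that tool is not available for $\Hilb^nX$. Theorem~\ref{thm:intro} is closer in form to the embeddings of symmetric powers of a curve into moduli of vector bundles by Tevelev and Torres \cite{TT}. Embeddings in the opposite direction, of moduli spaces into symmetric powers, are studied by Krug \cite{Krug}. The passage to an Albanese fibre follows Meachan's treatment of abelian surfaces \cite{Meachan}.

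For the proof we place the Hilbert scheme in a larger stack on which the cohomology of tautological complexes can be computed, and show that removing the unstable strata does not change it. This is the method of Teleman \cite{Teleman}, extended to derived stacks by Halpern-Leistner \cite{HL} and applied to universal representations of quivers in \cite{BBFR}. In our situation Teleman's inequalities fail. What replaces them is that each stratum contributes the cohomology of a negatively twisted tautological complex with fewer factors, and this vanishes by induction. Section~\ref{sec:prelim} contains the general tools and the case of curves. In Section~\ref{sec:embedding} we treat ruled surfaces, blow-ups, planes and quadrics, in this order.

In Section~\ref{sec:remarks} we deduce that the infinitesimal version of Orlov's conjecture \cite[Question~4.1]{BR} holds for every smooth projective surface.

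\section{Noncommutative surfaces and tautological complexes}\label{sec:prelim}
The base field $\Bbbk$ is algebraically closed of characteristic $0$. Triangulated categories are dg enhanced and idempotent complete, and functors are derived. Tuples of integers are ordered lexicographically.

\subsection{Noncommutative surfaces and their Hilbert schemes}
By a \emph{surface} we mean a noncommutative plane, or an iterated blow-up \cite{VdBblowup} (possibly trivial) of a noncommutative ruled surface \cite{VdBbundles}, as in \cite{Rains}. Its genus $g$ is that of the base curve, and $0$ for a plane. We list the facts that we use. Commutative birationally ruled surfaces are allowed too, and for them these facts are classical.

\smallskip\noindent
(S1) \emph{All surfaces} \cite[\S\S4, 7]{Rains}. The category $\coh X$ is noetherian, and $\Db(X)$ is smooth and proper with Serre functor $\theta[2]$, where $\theta$ is an autoequivalence of $\coh X$. The point sheaves $p$ are simple, are permuted by $\theta$, and have a common numerical class $[\pt]$. The rank $\rk M=\chi(M,p)=\chi(p,M)$ is nonnegative on sheaves and zero on points. A sheaf is \emph{torsion-free} if it has no nonzero subsheaf of rank zero.

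\smallskip\noindent
(S2) \emph{Ruled surfaces} \cite[\S\S4, 7, 9]{Rains}, \cite{MOU}. These are defined by a sheaf $\cE$ on a product $C_0\times C_1$ of curves of genus $g$, which is flat with fibres of length two over both factors. For $g=0$ every such $\cE$ is allowed. There is a semiorthogonal decomposition $\Db(X)=\langle\rho_0^*\Db(C_0),\rho_1^*\Db(C_1)\rangle$. The embeddings $\rho_i^*$ are exact, preserve rank, and send line bundles to torsion-free sheaves. Their right adjoints $\rho_{i*}$ have amplitude $[0,1]$, and $\rho_{0*}\rho_1^*$ is the integral functor with kernel $\cE$. Hence $\rk M=\rk\rho_{0*}M-\rk\rho_{1*}M$. We call $\rk\rho_{1*}M$ the \emph{fibre degree} of $M$. A nonzero sheaf $M$ of rank zero satisfies
\begin{equation}\label{eq:positive}
(\rk\rho_{1*}M,\ \deg\rho_{0*}M-\deg\rho_{1*}M,\ \deg\rho_{0*}M)>0.
\end{equation}
The $\rho_i$ belong to a sequence indexed by $\mathbb{Z}$, and by passing to another consecutive pair we can give any one class of rank one fibre degree zero.

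\smallskip\noindent
(S3) \emph{Blow-ups} \cite[\S8.4]{VdBblowup}, \cite[\S4]{Rains}. For a blow-up $\alpha\colon\widetilde X\to X$ the functor $\alpha^*$ is fully faithful, and it and its right adjoint $\alpha_*$ preserve rank. There is an exceptional sheaf $\cO_e$ with
\[
\Db(\widetilde X)=\langle\theta\cO_e,\alpha^*\Db(X)\rangle=\langle\alpha^*\Db(X),\cO_e\rangle,
\]
and $\alpha_*\cO_e$ is a point sheaf, which we call the centre. If $M$ is a nonzero sheaf, then so is $\alpha_*\theta^{-j}M$ for $j\gg0$.

\smallskip\noindent
(S4) \emph{Planes} \cite[\S\S4, 8]{Rains}. Here $\cO,\cO(1),\cO(2)$ generate $\Db(X)$. There is a curve $Q$ of point sheaves such that $\Hom(\cO(i-1),\cO(i))$ is the space of linear forms for an embedding of $Q$ as a plane cubic. The cone $c$ of such a form has $\RHom(c,p)=0$ unless the form vanishes at $p$. Every $p\in Q$ is the centre of a blow-up, which is a ruled surface of genus $0$.

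\smallskip
For a smooth and proper category $\cD$ let $\fM(\cD)$ be the derived stack of its objects \cite{TV}. Its open substacks are determined by their $\Bbbk$-points. For a numerical class $v$ of rank one on a surface define $n(v)$ by $\chi(v,v)=1-g-2n(v)$.

\begin{theorem}[{\cite[\S\S10, 11]{Rains}, \cite[\S17.3]{RainsBook}, \cite{NS}}]\label{thm:rains}
If $n(v)\geq0$, the torsion-free sheaves of class $v$ form an open substack $\cH(v)$ of $\fM(\Db(X))$, which is a $\Gm$-gerbe over a smooth connected projective variety $H(v)$ of dimension $2n(v)+g$. For a family of surfaces these varieties form a smooth projective family.
\end{theorem}

We put $\Hilb^nX=H([\cO_X]-n[\pt])$. The other classes reduce to these by twisting with a line bundle, which is an equivalence onto another surface. If $X$ is commutative, $\Hilb^nX$ is the product of $\Pic^0X$ and the usual Hilbert scheme.

\subsection{Tautological complexes}
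All stacks are derived. With one exception, discussed where it occurs, those on which we take cohomology are quasi-compact with affine stabilisers. So pushforward commutes with colimits and base change, and satisfies the projection formula \cite{DG}. We often use that a complex of nonzero weight for a central group $\Gm$ of automorphisms has no cohomology. We also use that on the total space of a perfect complex $P$ of amplitude $[-1,1]$ the structure sheaf pushes forward to $\Sym P^\vee$.

For such a $P$ let $\overline\pi$ be the projection from the stack $\mathbb{L}(P)$ of lines $\ell$ with a morphism $\ell\to P$. Then $\overline\pi_*\ell^d=\Sym^{-d}P^\vee$, where negative symmetric powers are zero. The next two lemmas are standard, see \cite{Jiang} and \cite{Teleman}.

\begin{lemma}\label{lem:proj}
Let $P=[P^0\to P^1]$ be a complex of vector bundles of rank $r$, and let $\pi$ be the restriction of $\overline\pi$ to the locus $\PP(P)$ where $\ell\to P$ is nonzero. The cone of $\overline\pi_*\ell^d\to\pi_*\ell^d$ is $\det P\otimes(\Sym^{d-r}P)[1-r]$.
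\end{lemma}

\begin{proof}
The total space of $P$ is cut out of that of $P^0$ by the Koszul complex $\bigwedge^\bullet(P^1)^\vee$. Put $r_i=\rk P^i$. The local cohomology of $\cO$ along the zero section of $P^0$ is $\det P^0\otimes(\Sym P^0)[-r_0]$, and $\bigwedge^i(P^1)^\vee=(\det P^1)^{-1}\otimes\bigwedge^{r_1-i}P^1$. So the Koszul complex has local cohomology $\det P\otimes(\Sym P)[-r]$. Now take the appropriate weight.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\cS\subset\cY$ be a closed immersion of smooth stacks with normal bundle $N$, and let $T$ be perfect. If $\RG(\cS,T\otimes\det N\otimes N^{\otimes d})=0$ for all $d\geq0$, then $\RG(\cY,T)\cong\RG(\cY\setminus\cS,T)$.
\end{lemma}

\begin{proof}
The local cohomology sheaf of $\cO_\cY$ along $\cS$ has an exhaustive filtration with quotients $\det N\otimes\Sym^dN$.
\end{proof}

For tuples $\ua=(a_1,\dots,a_l)$ and $\ub=(b_1,\dots,b_k)$ of objects of $\cD$ put
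\[
\langle\ua,\ub\rangle=\bigoplus_\sigma\bigotimes_i\RHom(a_i,b_{\sigma(i)}),
\]
where $\sigma$ runs over the bijections between the index sets. The symmetric power $\Sym^k\cD$ is generated by the tuples of length $k$, with these complexes of morphisms. In other words $\Sym^k\Perf\Lambda=\Perf(\Lambda^{\otimes k}\rtimes\mathfrak{S}_k)$. It is smooth and proper.

A \emph{family} is a stack $\cU$ with a morphism to $\fM(\cD)$ and a morphism $\delta\colon\cU\to J$ to a variety. Its universal object $\mathbf{E}$ gives a functor $\Phi=\RHom(\mathbf{E},-)\colon\cD\to\Perf\cU$. We write $\Phi(\ua)=\bigotimes_i\Phi(a_i)$. Applying $\Phi$ and permuting factors gives the \emph{contraction map}
\begin{equation}\label{eq:contraction}
\langle\ua,\ub\rangle\otimes\cO_J\longrightarrow\delta_*\bigl(\Phi(\ua)^\vee\otimes\Phi(\ub)\bigr).
\end{equation}

\begin{definition}
A tuple $\ub$ is \emph{good} for the family if \eqref{eq:contraction} is an isomorphism for all $\ua$. The family is \emph{$k$-faithful} if all tuples of length at most $k$ are good.
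\end{definition}

This can be tested on generators of $\cD$, and it includes $\delta_*\cO_\cU=\cO_J$.

Given two families $\cU_1,\cU_2$, let $\cU$ be the stack of triangles $E_2\to E\to E_1$ with $E_i\in\cU_i$. It is the total space of $\RHom(\mathbf{E}_1,\mathbf{E}_2[1])$, which we assume to have amplitude $[-1,1]$. It carries the morphism $\delta=(\delta_1,\delta_2)$ and a triangle of functors $\Phi^1\to\Phi\to\Phi^2$, where $\Phi^i$ comes from $\cU_i$.

\begin{lemma}\label{lem:extension}
Suppose that every subtuple of $\ub$ is good for $\cU_1$ and that $\uc$ is good for $\cU_2$. Then for all $\ua$ the contraction map, followed by $\Phi(\uc)\to\Phi^2(\uc)$, is an isomorphism
\[
\langle\ua,(\ub,\uc)\rangle\otimes\cO\longrightarrow\delta_*\bigl(\Phi(\ua)^\vee\otimes\Phi(\ub)\otimes\Phi^2(\uc)\bigr).
\]
This remains true if $\delta_1$ is changed by automorphisms of $J_1$ parametrised by $\cU_2$.
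\end{lemma}

\begin{proof}
Let $q\colon\cU\to J_1\times\cU_2$ be the projection. We first show that
\begin{equation}\label{eq:half}
\langle\ua,\ub\rangle\otimes\cO\longrightarrow q_*\bigl(\Phi^1(\ua)^\vee\otimes\Phi(\ub)\bigr)
\end{equation}
is an isomorphism for all $\ua$. Put $z=\mathbf{E}_2[1]$. Then $\cU$ is the total space of $\Phi^1(z)$, and $\Phi(b)$ is the cone of the map $\RHom(z,b)\to\Phi^1(b)$ given by the tautological section. So $\Phi(\ub)$ is the total complex of a cube indexed by the subsets $\Sigma$ of the index set of $\ub$, with vertices $\Phi^1(\ub_\Sigma)\otimes\bigotimes_{j\notin\Sigma}\RHom(z,b_j)$.

As $\cD$ is smooth, $z$ lies in the thick subcategory generated by objects of $\cD$ tensored with perfect complexes on $\cU_2$. Hence the hypothesis on $\cU_1$ also applies when copies of $z$ are appended to $\ua$. The functions on $\cU$ are $\Sym\Phi^1(z)^\vee$, so taking invariants under permutations of these copies we find that $q_*(\Phi^1(\ua)^\vee\otimes-)$ sends the vertex $\Sigma$ to
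\[
\bigoplus_\sigma\ \bigotimes_i\RHom(a_i,b_{\sigma(i)})\otimes\bigotimes_{j\notin\operatorname{im}\sigma}\RHom(z,b_j),
\]
where $\sigma$ runs over the injections with image in $\Sigma$. This identification is induced by the tautological section, so the edges of the cube become inclusions of summands. The part belonging to $\sigma$ is a constant cube on the sets $\Sigma\supset\operatorname{im}\sigma$. It is acyclic unless $\sigma$ is bijective, which proves the claim.

Now filter $\Phi(\ua)^\vee$ by the number of factors $\Phi^1(a_i)^\vee$, using the triangles $\Phi^2(a_i)^\vee\to\Phi(a_i)^\vee\to\Phi^1(a_i)^\vee$. By \eqref{eq:half} only the graded piece where this number is the length of $\ub$ contributes. The contraction map factors through that step of the filtration. On the graded piece it is the sum, over the ways of splitting $\ua$ in two, of \eqref{eq:half} tensored with the contraction map of $\cU_2$. So it is an isomorphism. The last assertion holds because the source of \eqref{eq:half} is constant.
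\end{proof}

\begin{corollary}\label{cor:gluing}
Let $\cD=\langle\cD_1,\cD_2\rangle$, and let $\cU_i\subset\fM(\cD_i)$ be open and $k$-faithful. Then the open substack $\cU\subset\fM(\cD)$ of objects with components in $\cU_1$ and $\cU_2$ is $k$-faithful, under the above assumption on the amplitude.
\end{corollary}

\begin{proof}
Let $\mathbb{S}$ be the Serre functor of $\cD$ and $r_i$ the right adjoint of $\cD_i\subset\cD$. We have $\Phi^i=\Phi^ir_i$, and Serre duality gives $\RHom(a,b)=\RHom(r_ia,r_ib)$ for $b\in\mathbb{S}\cD_i$. So tuples in $\mathbb{S}\cD_i$ of length at most $k$ are good for $\cU_i$, seen as a family in $\cD$. Moreover $\Phi=\Phi^2$ on $\mathbb{S}\cD_2$. As the $\mathbb{S}\cD_i$ generate $\cD$, Lemma~\ref{lem:extension} applies.
\end{proof}

\subsection{Sheaves on a curve}
Let $C$ be a smooth projective curve of genus $g$. Let $\cT_n$ be the stack of torsion sheaves of length $n$, and $\cP_m$ the stack of sheaves of rank one and fixed degree whose torsion has length at most $m$. We regard them as families through $F\mapsto F^\vee$ and $\delta=\det$, with values in a component of $\Pic C$. Thus $\Phi(a)$ is $F_a\coloneqq\RG(C,a\otimes F)$. We argue by Hecke modifications, as Marian and Negu\c{t} \cite{MN} do for Quot schemes.

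\begin{proposition}\label{prop:curve}
\leavevmode
\begin{enumerate}
\item The stack $\cP_m$ is $m$-faithful, and $\cT_n$ is $(n-g)$-faithful if $n\geq g$.
\item Let $\zeta\in\mathrm{K}_0(C)$ have rank $0$ and degree $x<0$, and let $T=\det F_\zeta\otimes\Phi(\ua)^\vee\otimes\Phi(\ub)$ with $\ub$ of length $k$. Then $\delta_*T=0$ on $\cP_m$ if $k\leq m$, and on $\cT_n$ if $k-x\leq n-g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat (1) as the case $\zeta=0$. The locus in $\cP_j$ where the torsion $G$ has length $j$ parametrises extensions of a line bundle $M$ by $G$. It is the total space of $\RHom(M,G)[1]$, and its normal bundle $\Ext^1(G,M)$ has rank $j$. Under scaling of $G$ the normal bundle has weight $-1$, the functions have weights $\leq0$, and the graded pieces of $T$ have weights $\leq k$. By Lemma~\ref{lem:local}, $\delta_*T$ is therefore the same on all $\cP_m$ with $m\geq k$, also after taking the product with a smooth stack. So we may work on $\cP_\infty$, and base change remains valid for these complexes although $\cP_\infty$ is not quasi-compact.

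We use induction on $k$. For $k=0$ we may assume that $\ua$ is empty, by weights. In rank one we are on the Picard stack $\cP_0$, where $\det F_\zeta$ has weight $x$, and both claims are clear. In rank zero the support morphism $\cT_n\to C^{(n)}$ is \'etale locally $[\mathfrak{gl}_n/\mathrm{GL}_n]\to\mathbb{A}^n$, so it pushes $\cO$ to $\cO$. Moreover $C^{(n)}=\PP(P)$ over $\Pic^nC$, where $P$ is the cohomology of a Poincar\'e bundle and has rank $n+1-g$. Up to a line bundle from $\Pic^nC$ we have $\det F_\zeta=\ell^{-x}$. Now use Lemma~\ref{lem:proj}.

For $k>0$ consider the stack of sequences $0\to F'\to F\to G\to0$ with $G\in\cT_1$. Over a pair $(F,y)$, with $y$ the support of $G$, it is the projectivisation of $\RHom(F,\cO_y)$, which has rank $\geq0$. By Lemma~\ref{lem:proj} with $d=-1$, the map $F_b\to G_b$ identifies $F_b$ with the pushforward of $G_b$. So we may compute $\delta_*T$ on this stack after replacing the factor $F_{b_k}$ by $G_{b_k}$.

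This is the situation of Lemma~\ref{lem:extension}, with $\cU_1$ the stack of the $F'$ and $\cU_2=\cT_1=C\times\mathrm{B}\Gm$ over a point. Tuples of length one are good for $\cU_2$, and $\det F$ is a translate of $\det F'$. So (1) follows by induction. For (2), filter all factors and push forward to $\cU_1\times\cU_2$, which only adds dual factors in $F'$. The result is built from exterior products whose first factor is a complex as in (2), with the same $\zeta$ and with smaller $k$. In rank zero $n$ has dropped by one. So these vanish by induction.
\end{proof}

\section{Embedding symmetric powers}\label{sec:embedding}
We will prove the following statement for each kind of surface in turn.

\begin{theorem}\label{thm:cohomology}
Let $v$ be a class of rank one on a surface $X$, with $n=n(v)\geq g$. There is a morphism $\delta$ from $\cH(v)$ to an abelian variety of dimension $2g$ such that:
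\begin{itemize}
\item[(F)] $\cH(v)$ is $k$-faithful if $2k\leq n-g$;
\item[(V)] if $\xi\in\mathrm{K}_0(X)$ has numerical class $w[\pt]$ with $w>0$, and $\ub$ has length $k$ with $2k+w\leq n-g$, then $\delta_*(\det\Phi(\xi)\otimes\Phi(\ua)^\vee\otimes\Phi(\ub))=0$ for all $\ua$.
\end{itemize}
\end{theorem}

By weights, only tuples $\ua$ of length $k+w$ matter in (V).

\subsection{Ruled surfaces}
Let $X$ be ruled, and let $v$ have fibre degree zero. By (S2) an object $E$ amounts to $\rho_{0*}E$ and $\rho_{1*}E$ together with the morphism $\rho_{0*}\rho_1^*\rho_{1*}E\to\rho_{0*}E$. After dualising on the curves, $\Db(X)$ is anti-equivalent to the category of triples
\[
\bt=(F,V,BF\to V),\qquad F=(\rho_{0*}E)^\vee,\quad V=(\rho_{1*}E)^\vee.
\]
Here $B\colon\Db(C_0)\to\Db(C_1)$ has kernel $\cE\otimes(\omega_{C_0}\boxtimes\omega_{C_1}^{-1})$. It is exact, preserves vector bundles, and doubles ranks and lengths. Morphisms are given by the triangle
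\begin{equation}\label{eq:triplehom}
\RHom(\bt',\bt'')\to\RHom(F',F'')\oplus\RHom(V',V'')\to\RHom(BF',V'').
\end{equation}

From now on $F$ is a sheaf and $V$ is a torsion sheaf. A triple is \emph{vertical} of \emph{type} $(\beta,\gamma)$ if $F$ and $V$ are torsion of lengths $\beta$ and $\gamma$. We then put $\mu=(\beta-\gamma,\beta)$. This is additive and determines the type. For any triple let $\mu_{\max}$ be the maximum of $\mu$ on vertical subtriples, and $\mu_{\min}$ its minimum on vertical quotients, the zero triple included.

For the class $v$, the sheaf $F$ has rank one, and $V$ has length $n$ by \eqref{eq:triplehom}. Let $\cN$ be the stack of triples of this class with $F\in\cP_{2n}$, and let $\delta=(\det F,\det V)$. It is the total space of $\RHom(BF,V)$ over $\cP_{2n}\times\cT_n$. By Proposition~\ref{prop:curve}, and Corollary~\ref{cor:gluing} for $\langle\ker\rho_{0*},\rho_0^*\Db(C_0)\rangle$, it is $(n-g)$-faithful. Consider the loci
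\[
\cN\supset\cN_1=\{\mu_{\max}=0\}\supset\cN_2=\{\mu_{\max}=\mu_{\min}=0\},
\]
which are open because Quot schemes are proper. The torsion of $F$ and $V$ form a subtriple. So $\mu_{\max}=0$ forces this torsion to have length at most $n$, and the bound $2n$ plays no role in $\cN_1$.

\begin{lemma}\label{lem:stable}
We have $\cN_2=\cH(v)$.
\end{lemma}

\begin{proof}
Let $\cA\subset\Db(X)$ be the abelian category corresponding to our triples. It consists of the $E$ for which $\rho_{1*}E$ is a torsion sheaf in degree $1$, and $\rho_{0*}E$ has only a torsion-free cohomology sheaf in degree $0$ and a torsion one in degree $1$. The triple of $E$ lies in $\cN_2$ if and only if $E$ has, in $\cA$, no vertical quotient with $\mu>0$ and no vertical subobject with $\mu<0$. By \eqref{eq:positive}, a nonzero vertical object of $\cA$ has $\mu<0$ if it is a sheaf, and $\mu>0$ if it is a sheaf placed in degree $1$. We make two observations.

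(a) \emph{A torsion-free sheaf $I$ of rank one and fibre degree zero lies in $\cA$.} A nonzero map between torsion-free sheaves of rank one is injective, so by \eqref{eq:positive} it cannot lower the fibre degree. For line bundles $L$, the sheaves $\rho_1^*L$ and $\theta\rho_0^*L$ have fibre degrees $1$ and $-2$. Hence $\Hom(\rho_1^*L,I)=0$ and $\Ext^2(\rho_0^*L,I)=0$. So $\mathrm{R}^0\rho_{1*}I=0$ and $\mathrm{R}^1\rho_{0*}I$ is torsion. Also $\mathrm{R}^0\rho_{0*}I$ is torsion-free, by adjunction. The same argument shows that $\mathrm{R}^1\rho_{0*}M$ is torsion for every sheaf $M$ of rank zero.

(b) \emph{Every $E\in\cA$ is an extension in $\cA$ of $\HHH^1(E)[-1]$, which is vertical, by $\HHH^0(E)$.} Use the sequences
\[
0\to\mathrm{R}^1\rho_{i*}\HHH^{j-1}(E)\to\HHH^j(\rho_{i*}E)\to\mathrm{R}^0\rho_{i*}\HHH^j(E)\to0.
\]
They show that both $\rho_{i*}$ kill $\HHH^j(E)$ for $|j|\geq2$. For $j=-1$ only the vector bundle $\mathrm{R}^1\rho_{0*}\HHH^{-1}(E)$ can survive, and it is zero because $\rk\HHH^{-1}(E)\geq0$. The claim can now be read off.

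Let $I\in\cH(v)$. By (b), a vertical quotient with $\mu>0$ would give a nonzero map from $I$ to a sheaf in degree $1$. A vertical subobject with $\mu<0$ would give a nonzero map to $I$ from a sheaf of rank zero. Neither exists, so $I\in\cN_2$.

Conversely, an object $E$ of $\cN_2$ is a sheaf by (b). Let $M$ be its largest subsheaf of rank zero. Then $\mathrm{R}^0\rho_{1*}M=0$, so $M$ has fibre degree zero by \eqref{eq:positive}. Thus $\rho_{0*}M$ has rank zero. As $\mathrm{R}^1\rho_{0*}M$ is torsion, the torsion-free sheaf $\mathrm{R}^0\rho_{0*}M$ vanishes. So $M$ is a vertical object of $\cA$. It is a subobject of $E$, since $E/M\in\cA$ by (a). Therefore $M=0$.
\end{proof}

A \emph{twist} is a line bundle $\det F_\zeta\otimes\det V_{\zeta'}$, where $\zeta$ and $\zeta'$ are classes of rank zero on the two curves. If their degrees are $x$ and $y$, its \emph{type} is $(h,w)=(-x-y,x)$. A \emph{tautological complex with $s$ factors} is the tensor product of a twist and $s$ complexes of the form $F_a$, $V_a$, $F_a^\vee$ or $V_a^\vee$. Every $\Phi(c)$ lies in the thick subcategory generated by the $F_a$ and $V_a$.

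For $G$ vertical of type $(\beta,\gamma)$ and $\bt$ of rank one, \eqref{eq:triplehom} and Serre duality on the curves give the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
P&\eta=-\rk P&\text{type of }(\det P)^{-1}\\ \hline
\RHom(G,\bt)&\beta&(\beta-\gamma,\ \beta)\\
\RHom(\bt,G)&2\gamma-\beta&(\gamma-\beta,\ \beta-2\gamma)
\end{array}
\end{equation}
Numerically $[\pt]$ is minus a vertical triple of type $(1,1)$. So the line bundle $\det\Phi(\xi)$ in (V) is a twist of type $(0,w)$.

The following lemma describes the effect of removing one stratum. We prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:stratum}
Let $\cU\subset\cN$ be open, and fix numerical classes for $\bt'$ and $\bt''$. Assume that for every exact sequence $0\to\bt'\to\bt\to\bt''\to0$ with these classes,
\begin{enumerate}
\item $\bt\in\cU$ if and only if $\bt'\oplus\bt''\in\cU$;
\item in that case $\bt'$ is the only subtriple of $\bt$ in its class.
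\end{enumerate}
Let $\cZ$ be the stack of pairs with $\bt'\oplus\bt''\in\cU$, with functors $\Phi'$ and $\Phi''$. Let $T$ be tautological, and suppose that on $\cZ$
\begin{equation}\label{eq:contribution}
\delta_*\bigl(T|_{\bt'\oplus\bt''}\otimes\det\RHom(\bt',\bt'')^{-1}\otimes\Phi'(\ua)^\vee\otimes\Phi''(\ub)\bigr)=0
\end{equation}
whenever $\ua$ and $\ub$ have the same length $d\geq0$. Then $\delta_*T$ does not change when the triples having a subtriple in the class of $\bt'$ are removed from $\cU$.
\end{lemma}

\begin{proposition}\label{prop:ruled}
Let $T$ be a tautological complex with $s$ factors and a twist of type $(h,w)\geq0$, and assume $s+h\leq n-g$. Then restriction identifies $\delta_*T$ on $\cN$, $\cN_1$ and $\cN_2$. If $(h,w)>0$, it is zero.
\end{proposition}

\begin{proof}
\emph{Vanishing on $\cN$.} Let $(h,w)>0$, and let $l$ of the factors be duals and $k=s-l$ not. By weights we may assume $l=k+w$. Pushing forward to $\cP_{2n}\times\cT_n$ tensors $T$ with the complexes $\Sym^j\RHom(BF,V)^\vee$, which are built from products of $j$ factors $F_a\boxtimes V_b^\vee$. For the weight in $V$ to vanish, $j$ can be at most the number of factors $V_b$ in $T$. So on each curve there are at most $k$ factors that are not duals. If $w<0$, Proposition~\ref{prop:curve}(2) applies on $\cP_{2n}$. Otherwise $y=-h-w<0$ and $k-y=h+l\leq n-g$, so it applies on $\cT_n$.

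\emph{The strata.} To pass from $\cN$ to $\cN_1$, we remove the loci $\mu_{\max}=\mu$ from $\cU=\{\mu_{\max}\leq\mu\}$, for the finitely many $\mu>0$ in decreasing order. Let $0\to G\to\bt\to\bt''\to0$ be exact with $G$ vertical and $\mu(G)=\mu$. A vertical $G_1\subset\bt$ is an extension of its image in $\bt''$ by $G_1\cap G$, and vertical subtriples of $\bt''$ have vertical preimages. Hence
\[
\mu_{\max}(\bt)\leq\mu\iff\mu_{\max}(G)=\mu\text{ and }\mu_{\max}(\bt'')=0.
\]
In that case $\mu(G_1)=\mu$ forces the image of $G_1$ to vanish, so $G_1=G$. The torsion of $F$ has the same length for $\bt$ and for $G\oplus\bt''$. So (1) and (2) of Lemma~\ref{lem:stratum} hold. If $G$ has type $(\beta,\gamma)$ with $\beta\leq n$, then $\cZ$ is the product of a stack of vertical triples and a stack $\cN_1$ with $n-\gamma$ in place of $n$.

To pass from $\cN_1$ to $\cN_2$, we remove the loci $\mu_{\min}=\mu$ for the finitely many $\mu<0$ in increasing order. For $0\to\bt'\to\bt\to G\to0$ with $\mu(G)=\mu$, the dual argument shows that $\mu_{\min}(\bt)\geq\mu$ if and only if $\mu_{\min}(G)=\mu$ and $\mu_{\min}(\bt')=0$, and that $\bt'$ is then unique. In that case $\mu_{\max}(G)=0$, so $\mu_{\max}(\bt)=\mu_{\max}(\bt')$. Again (1) and (2) hold, and $\cZ$ is the product of a stack of vertical triples and a stack $\cN_2$ with $n-\gamma$ in place of $n$.

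\emph{The induction.} We use induction on $s$, for all classes and all algebraically closed extensions of $\Bbbk$ at once. It remains to check \eqref{eq:contribution}. For the first kind of stratum $\beta\geq\gamma$ and $\beta>0$, and for the second $\gamma>\beta$. In both cases \eqref{eq:table} shows that $\eta\geq1$, and that for fixed $G$ the determinant in \eqref{eq:contribution} is a twist of positive type with first entry $\eta-\gamma$.

Expand $T|_{\bt'\oplus\bt''}$, and take a summand in which $u$ of the $s$ factors are evaluated on $G$. Under scaling of $G$ the twist of $T$ has weight zero, while the other terms of \eqref{eq:contribution} together have weight $\pm(\eta+d)$. So the summand has no cohomology unless $\eta+d\leq u$. This settles $s=0$, and also the strata of the first kind with $\beta>n$.

In the remaining cases fix a geometric point $G$. On the other factor of $\cZ$ the summand is built from tautological complexes with $s'=s-u+d\leq s-\eta$ factors and a twist of positive type with first entry $h'=h+\eta-\gamma$. Since
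\[
s'<s\qquad\text{and}\qquad s'+h'\leq s+h-\gamma\leq(n-\gamma)-g,
\]
these have zero pushforward by induction. This holds at every geometric point $G$, so \eqref{eq:contribution} follows by base change.
\end{proof}

Together with Lemma~\ref{lem:stable}, the case $h=0$ proves Theorem~\ref{thm:cohomology} for ruled surfaces.

\subsection{Blow-ups}
Let $\alpha\colon\widetilde X\to X$ be a blow-up with centre $p$. We describe the Hilbert schemes of $\widetilde X$ as Grassmannians over those of $X$. For commutative surfaces this description is due to Nakajima and Yoshioka \cite{NY}.

By (S3), every $E\in\Db(\widetilde X)$ sits in a unique triangle
\begin{equation}\label{eq:blowup}
E\to\alpha^*I\to K^\vee\otimes\cO_e,\qquad I=\theta^{-1}\alpha_*\theta E,\quad K^\vee=\RHom(\cO_e,E)[1].
\end{equation}
So $E$ amounts to $I$, a complex of vector spaces $K$, and a morphism from $K$ to $P\coloneqq\RHom(I,p)$. The cone of this morphism is $L\coloneqq\RHom(E,\cO_e)$. For $E=\theta\cO_e$ we have $K^\vee=\Bbbk[-1]$ and $\alpha_*E=0$, hence $I=p[-1]$. This gives
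\begin{equation}\label{eq:adjoint}
\RHom(\theta\cO_e,\alpha^*c)=\RHom(p,c)[1].
\end{equation}

Fix a class $v_0$ of rank one on $X$, and put $n=n(v_0)$ and $\widetilde v_m=\theta^{-m}\alpha^*v_0$. Serre duality gives $L(\theta^{-1}E)=K(E)[-1]$, so $\theta^{-1}$ raises $\chi(K)$ by $\rk E$. Thus $\widetilde v_m=\alpha^*v_m-m[\cO_e]$ for a class $v_m$ on $X$, and every class of rank one on $\widetilde X$ is some $\widetilde v_m$ with $m\in\mathbb{Z}$. Comparing Euler forms gives
\begin{equation}\label{eq:nvm}
n(v_m)=n+\tbinom m2.
\end{equation}
If $I\in\cH(v_m)$, then $P$ has rank one and amplitude $[0,1]$, by Serre duality. We consider two open loci of objects of class $\widetilde v_m$ with $I\in\cH(v_m)$:
\begin{itemize}
\item $\cM_m^+$, where $K$ is a subspace of $\Hom(I,p)$, of dimension $m$;
\item $\cM_m^-$, where $L[1]$ is a quotient of $\Ext^1(I,p)$, of dimension $m-1$.
\end{itemize}
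Thus $\cM_0^+=\cH(v_0)$. Write $P=[P^0\to P^1]$ on $\cH(v_m)$. For $m\geq1$ the projections $\pi_\pm\colon\cM_m^\pm\to\cH(v_m)$ are derived base changes of the two standard resolutions of one generic determinantal variety. So they are projective with the same image. As that variety has rational singularities,
\begin{equation}\label{eq:flip}
\pi_{+*}\cO\cong\pi_{-*}\cO,
\end{equation}
compatibly with the maps from $\cO_{\cH(v_m)}$.

\begin{lemma}\label{lem:grassmannian}
\leavevmode
\begin{enumerate}
\item For $m\geq0$ we have $\theta^{-1}\cM_m^+=\cM_{m+1}^-$.
\item If $n\geq0$ and $m>n+g$, then $\cM_m^+=\cH(\widetilde v_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E'=\theta^{-1}E$. Each of $E\in\cM_m^+$ and $E'\in\cM_{m+1}^-$ implies that $K=K(E)$ is concentrated in degree $0$, so assume this. Then \eqref{eq:blowup} gives a triangle $I'\to I\to K^\vee\otimes p$ with $I'=\alpha_*E=\theta I(E')$. As $p$ is simple, $E\in\cM_m^+$ if and only if $I'$ and $I$ are torsion-free sheaves. This means that $I'$ is one and $\Hom(p,I)=0$. On the other hand, $E'\in\cM_{m+1}^-$ if and only if $I'$ is a torsion-free sheaf and $\HHH^2(K(E'))=0$. By \eqref{eq:blowup} and \eqref{eq:adjoint},
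\[
\HHH^2(K(E'))^\vee=\Ext^{-1}(\theta\cO_e,E)=\Ext^{-1}(\theta\cO_e,\alpha^*I)=\Hom(p,I).
\]

(2) We first extend a classical bound on the number of generators of an ideal: if $I$ is torsion-free of rank one and $\dim\Hom(I,p')\geq r$ for a point $p'$, then $2n(I)+g\geq r(r-1)$. For $r\leq1$ this holds because the left side is $\dim\Ext^1(I,I)$. In general $\Ext^1(\theta^{-1}p',I)=\Ext^1(I,p')^\vee$ has a subspace of dimension $r-1$. It defines a torsion-free extension $I_1$ of $(\theta^{-1}p')^{\oplus(r-1)}$ by $I$, with $n(I_1)=n(I)-(r-1)$. The bound follows by induction on $r$.

For $m>n+g$, the bound and \eqref{eq:nvm} give $\dim\Hom(I,p)\leq m$ on $\cH(v_m)$. So $\cM_m^+$ and $\cM_m^-$ both consist of the objects with $K=\Hom(I,p)$. By (1), for $E\in\cM_m^+$ all $\theta^{-j}E$ with $j\geq0$ lie in $\cM_{m+j}^+$, and so all $\alpha_*\theta^{-j}E$ are torsion-free sheaves. Apply the last assertion of (S3) to the cohomology sheaves of $E$, and then to its subsheaves of rank zero. It follows that $E$ is a torsion-free sheaf.

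So $\cM_m^+$ is open in $\cH(\widetilde v_m)$. It is closed because it is a gerbe over a projective scheme. It is nonempty by induction on $m$, using (1) and the fact that $\pi_+$ and $\pi_-$ have the same image. Since $\cH(\widetilde v_m)$ is connected, they are equal.
\end{proof}

\begin{proposition}\label{prop:up}
If Theorem~\ref{thm:cohomology} holds for $X$, then it holds for $\widetilde X$.
\end{proposition}

\begin{proof}
The statement is invariant under $\theta$, so it suffices to treat $\cM_m^+$ for one $m>n+g$. We use the morphism $\delta$ of $\cH(v_m)$. Let $\cL\supset\cM_m^+$ be the stack where $I\in\cH(v_m)$, $K$ is a vector space of dimension $m$, and $K\to P$ is arbitrary. By Schur--Weyl duality $\mathrm{BGL}_m$ is $m$-faithful. So $\cL$ is $k$-faithful for $2k\leq n-g$, by Corollary~\ref{cor:gluing}.

Let $T=\det\Phi(\xi)\otimes\Phi(\ua)^\vee\otimes\Phi(\ub)$, with $2k+w\leq n-g$, be as in (V), or have $\xi=0$ and $w=0$. We must show that $\delta_*T$ is the same on $\cL$ and $\cM_m^+$, and is zero on $\cL$ if $w>0$. Since $\chi(\cO_e,\xi)=0$, the class $\xi$ is pulled back from $X$. We may assume that each factor of $T$ is $\Phi(\alpha^*c)$ or $\Phi(\theta\cO_e)=K[-1]$, or a dual of these. The former is pulled back from $\cH(v_m)$, and we denote it by $\Phi_X(c)$. Note that $P=\Phi_X(p)$.

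Pass to the bundle of full flags $K_1\subset\dots\subset K_m=K$, with quotients $\ell_i$. This does not change $\delta_*T$. Put $P_i=\cone(K_i\to P)$, which has rank $1-i$. The flag bundle over $\cL$ is the tower of the stacks $\mathbb{L}(P_{i-1})$, for $i=1,\dots,m$, and the one over $\cM_m^+$ is the tower of the $\PP(P_{i-1})$. We push forward for $i=m,\dots,1$. Each time we use that our complex is built from monomials in the $\ell_j^{\pm1}$, the $\Phi_X(c)$ and their duals. By Lemma~\ref{lem:proj}, step $i$ replaces $\ell_i^{d_i}$ by one of
\[
\text{(i)}\quad\Sym^{-d_i}P_{i-1}^\vee,\qquad\qquad
\text{(ii)}\quad\det P\otimes(\ell_1\cdots\ell_{i-1})^{-1}\otimes\Sym^{d_i+i-2}P_{i-1},
\]
up to shift. Let $\Sigma$ be the set of steps where (ii) is taken, and $r=|\Sigma|$. The pushforward from $\cL$ is built from the terms with $r=0$. Imposing the conditions $\ell_i\hookrightarrow P_{i-1}$ one at a time, for $i=1,\dots,m$, shows that the cone of the restriction to $\cM_m^+$ is built from terms with $r>0$.

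Fix $\Sigma$. For a monomial let $\nu$ be the number of its factors $\Phi_X(c)$, not counting duals, plus the sum of the exponents of the remaining $\ell_j$ with $j\in\Sigma$. At the start $\nu\leq k$. A step (i) does not increase $\nu$. A step (ii) increases it by at most $i-2-|\{j\in\Sigma\mid j<i\}|$, and these numbers add up to at most $r(m-1-r)$. We end on $\cH(v_m)$ with complexes as in (V), with $w'=w+r$ and $k'\leq k+r(m-1-r)$. Now
\[
2k'+w'\leq 2k+w+r(2m-1-2r)\leq n-g+\tbinom m2=n(v_m)-g,
\]
because $\binom m2-r(2m-1-2r)=\frac12(m-2r)(m-2r-1)\geq0$. By (V) for $X$, all terms with $w+r>0$ have zero pushforward.
\end{proof}

\subsection{Planes, and the main theorem}
It remains to descend from a blow-up to the plane.

\begin{proposition}
Theorem~\ref{thm:cohomology} holds for planes.
\end{proposition}

\begin{proof}
For $i=1,2$ let $W_i\subset\Hom(\cO(i-1),\cO(i))$ be the two-dimensional space of linear forms vanishing at a point outside the cubic $Q$. We call the cones of nonzero elements of $W_1$ and $W_2$ \emph{lines}. An exact functor to $\Perf\Bbbk$ that kills all lines is zero, because a pencil of square matrices of positive size has a singular member. The complex in (V) and the cone of \eqref{eq:contraction} are such functors in each argument. So we may assume that all entries of $\ua$ and $\ub$ are lines.

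By (S4) and Serre duality, we can choose $p\in Q$ with $\RHom(\theta^jp,c)=0$ for all these entries $c$ and $0\leq j\leq n$. Let $\widetilde X$ be the blow-up with centre $p$, and let $v_0=v$. By \eqref{eq:blowup}, \eqref{eq:adjoint} and induction, $\theta^{-m}\alpha^*c=\alpha^*\theta^{-m}c$ for $0\leq m\leq n+1$.

Let $T$ be the complex in (F) or (V). Let $T_m$ be obtained from it by applying $\theta^{-m}\alpha^*$ to $\xi$ and to all entries. On $\cM_m^\pm$ it is pulled back from one complex on $\cH(v_m)$. So Lemma~\ref{lem:grassmannian} and \eqref{eq:flip} give
\[
\RG(\cH(v),T)=\RG(\cM_1^-,T_1)=\RG(\cM_1^+,T_1)=\dots=\RG(\cH(\widetilde v_{n+1}),T_{n+1}),
\]
compatibly with the contraction maps. As $\widetilde X$ is ruled, we are done.
\end{proof}

This completes the proof of Theorem~\ref{thm:cohomology}. Now fix a point $p$ on a surface $X$. The line bundle $\lambda=\det\Phi(p)$ has weight one, so $\Phi\otimes\lambda^{-1}$ descends to $H(v)$, where it is given by a normalised universal sheaf. Let $\Phi_k$ be the functor on $\Sym^k\Db(X)$ sending $\ua$ to $\Phi(\ua)\otimes\lambda^{-k}$.

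\begin{theorem}\label{thm:main}
Let $X$ be a surface of genus $g$, and $v$ a class of rank one with $n=n(v)\geq g$. A general fibre $Y$ of the Albanese morphism of $H(v)$ is a smooth connected projective variety of dimension $2n-g$, and:
\begin{enumerate}
\item $\Phi_k\colon\Sym^k\Db(X)\to\Db(Y)$ is an admissible embedding if $2k\leq n-g$;
\item $\RHom(\Phi_l(-),\Phi_k(-))=0$ if $l>k$ and $k+l\leq n-g$;
\item if $g=0$ and $2k>n$, then $\Phi_k$ is not fully faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta\colon H(v)\to J$ be as in Theorem~\ref{thm:cohomology}. Since $\delta_*\cO=\cO_J$ in the derived sense, $\delta$ is surjective with connected fibres and induces an isomorphism on $\HHH^1(\cO)$. So it is the Albanese morphism, and its general fibre is smooth of dimension $2n-g$. Base change to this fibre turns (F) into (1) and (V) into (2). Admissibility holds because $\Sym^k\Db(X)$ is smooth and proper.

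For (3), let $u=1-[\Phi_1(p)]\in\mathrm{K}_0(H(v))$. We claim that $\chi(u^i(u^\vee)^j)$ is $1$ if $i+j\leq n$, and $0$ otherwise. For $i=j=0$ this follows from (1). Blow up $p$ and choose $v_0$ such that $v_2=v$. The stack $\cM_1^+\cong\cM_2^-$ maps to $\cH(v_1)$ by $\pi_+$ and to $\cH(v)$ by $\pi_-$, and $n(v_1)=n-1$. If $n=0$, then it and $\cH(v_1)$ are empty. Up to $\theta$ the two universal sheaves differ by $K^\vee\otimes p$. As $g=0$, all points have the same class in $\mathrm{K}_0(X)$, and $\chi(p,p)=0$. So the two pullbacks of $[\Phi(p)]$ agree, and hence so do those of $\lambda$ and $u$.

The morphism $\pi_+$ is the projection from $\PP(P)$, with $\ell=K$, and $\pi_-$ is the projection from $\PP(P^\vee[-1])$, with $\ell=K^{-1}$. Lemma~\ref{lem:proj} gives
\[
\pi_{+*}[\cO]=\pi_{+*}[K\otimes\lambda^{-1}]=1,\qquad
\pi_{-*}[\cO]=u^\vee,\qquad\pi_{-*}[K\otimes\lambda^{-1}]=u.
\]
By the projection formula, removing a factor $u$ or $u^\vee$ while lowering $n$ by one does not change $\chi$. The claim follows. Hence
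\[
\chi\bigl(\Phi_1(p)^{\otimes k},\Phi_1(p)^{\otimes k}\bigr)=\sum_{s=0}^n(-1)^s\binom{2k}s=(-1)^n\binom{2k-1}n,
\]
which is nonzero for $n<2k$. Full faithfulness would make it $k!\,\chi(p,p)^k=0$.
\end{proof}

\subsection{Noncommutative quadrics}
A noncommutative quadric is given by a three-dimensional cubic Artin--Schelter regular $\mathbb{Z}$-algebra $A$. By \cite[Theorem~4.31]{VdBquadrics} these correspond to the \emph{geometric} tensors $\tau\in V_0\otimes V_1\otimes V_2\otimes V_3$, up to scalars. Here $\dim V_j=2$, and geometric means that $\langle\phi_j\otimes\phi_{j+1},\tau\rangle\neq0$ for all $j\in\mathbb{Z}/4$ and all nonzero $\phi_j\in V_j^\vee$ and $\phi_{j+1}\in V_{j+1}^\vee$. The category $\Db(\qgr A)$ has a full strong exceptional collection whose quiver is linear, with arrows $V_2,V_1,V_0$ and relations $R=\operatorname{im}(V_3^\vee\to V_0\otimes V_1\otimes V_2)$, see \cite[\S3.2]{BR}. For generic $\tau$ the comparison with ruled surfaces below is due to Mori, Okawa and Ueda \cite{MOU}.

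\begin{proof}[Proof of Corollary~\ref{cor:quadrics}]
Let $C_0$ and $C_1$ be projective lines with $\HHH^0(\cO(1))$ equal to $V_2$ and $V_0$. On $C_0\times C_1$ put
\[
\cE_\tau=\coker\bigl(V_3^\vee\otimes\cO(0,-1)\xrightarrow{\ \tau\ }V_1\otimes\cO(1,0)\bigr).
\]
A pencil of singular $2\times2$ matrices has a common left or right kernel. If the determinant of this map vanished on a fibre of either projection, such a kernel would contradict the assumption that $\tau$ is geometric. So $\cE_\tau$ is flat with fibres of length two over both factors, and it defines a ruled surface $X_\tau$ of genus $0$.

By (S2), the collection $\rho_0^*\cO,\rho_0^*\cO(1),\rho_1^*\cO,\rho_1^*\cO(1)$ is full and exceptional, and $\RHom(\rho_0^*\cO(i),\rho_1^*\cO(j))=\RG(\cE_\tau(-i,j))$. For $(i,j)=(1,0),(0,0),(1,1),(0,1)$ this is
\[
V_1,\qquad V_1\otimes V_2,\qquad V_0\otimes V_1,\qquad(V_0\otimes V_1\otimes V_2)/R,
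\]
in degree $0$ and with the evident compositions. Hence $\Db(\qgr A)\simeq\Db(X_\tau)$.

The $X_\tau$ form a family over the open set of all geometric tensors, which is irreducible. For the commutative quadric $\tau=(x_0y_2-y_0x_2)(x_1y_3-y_1x_3)$ in suitable bases, so $\cE_\tau=\cO_\Delta(1,0)^{\oplus2}$ and $X_\tau=\PP^1\times\PP^1$. By Theorem~\ref{thm:rains}, $H=\Hilb^nX_\tau$ is a deformation of $\Hilb^n(\PP^1\times\PP^1)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Further remarks}\label{sec:remarks}
An embedding $\Phi\colon\Db(X)\to\Db(Y)$ induces a morphism
\[
\HH^*(Y)\to\Ext^*(\Phi,\Phi)\cong\HH^*(X)
\]
on Hochschild cohomology \cite{Kuznetsov}. Question~4.1 of \cite{BR} asks whether every smooth projective variety $X$ has an embedding, with $Y$ smooth and projective, for which the resulting map between Hochschild--Kostant--Rosenberg summands
\begin{equation}\label{eq:question}
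\HHH^1(Y,\mathrm{T}_Y)\to\HHH^0(X,\textstyle\bigwedge^2\mathrm{T}_X)
\end{equation}
is surjective. The case $k=1$ of our theorem gives the following. The argument is the one used for commutative Hilbert schemes in \cite{BFR}; compare also \cite{Hitchin}.

\begin{corollary}\label{cor:hochschild}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}, with $n\geq g+2$. Then $\Phi_1$ induces a surjection $\HHH^1(Y,\mathrm{T}_Y)\to\HH^2(X)$. If $g=0$, it induces isomorphisms $\HHH^i(Y,\mathrm{T}_Y)\cong\HH^{i+1}(X)$ for all $i\geq0$.
\end{corollary}

\begin{proof}
The space $\Ext^*(\Phi_1,\Phi_1)$ is the cohomology of the complex on $Y$ with fibres $\RHom(I,I)$. Its cohomology sheaves are $\cO_Y$ in degree $0$ and $\mathrm{T}_{H(v)}|_Y$ in degree $1$. As $\RG(Y,\cO_Y)=\Bbbk$, we get $\HH^{i+1}(X)\cong\HHH^i(Y,\mathrm{T}_{H(v)}|_Y)$. The map from $\HHH^i(Y,\mathrm{T}_Y)$ is contraction with the Atiyah class of the universal sheaf. Up to sign it is therefore induced by the Kodaira--Spencer map, which is the inclusion $\mathrm{T}_Y\subset\mathrm{T}_{H(v)}|_Y$. The cokernel of this inclusion is $\cO_Y^{\oplus2g}$.
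\end{proof}

\begin{corollary}
The map \eqref{eq:question} can be made surjective for every smooth projective surface $X$.
\end{corollary}

\begin{proof}
We may assume $\HHH^0(X,\omega_X^{-1})\neq0$. Then $X$ is birationally ruled, and Corollary~\ref{cor:hochschild} applies, or it is a K3 or abelian surface. In the latter cases take the spherical twist in $\cO_X$, respectively Mukai's Fourier transform, followed by a suitable line bundle. This is an equivalence $\Psi\colon\Db(X)\to\Db(Y)$ with $c_1(\Psi\cO_x)\neq0$ in $\HHH^1(Y,\Omega^1_Y)$.

By Serre duality some $\kappa\in\HHH^1(Y,\mathrm{T}_Y)$ has nonzero contraction with this class. Up to sign that contraction is the trace of the action of $\kappa$ on $\Psi\cO_x$. So the image of $\kappa$ in $\HH^2(X)$ acts nontrivially on $\cO_x$. This action is the value at $x$ of its bivector component, and $\HHH^0(X,\bigwedge^2\mathrm{T}_X)$ is one-dimensional.
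\end{proof}

Several questions remain. We have not settled Orlov's conjecture or its infinitesimal version for arbitrary varieties of higher dimension. We have proved that the range in Theorem~\ref{thm:main} is optimal only for $g=0$, and we do not describe the orthogonal complement of the symmetric powers. Nor do we compare $\Hilb^2X_\tau$ with the blown-up Grassmannian of \cite{BR}.

\appendix
\section{A proof of Lemma \ref{lem:stratum}}\label{app}
We reduce to Lemma~\ref{lem:local} by writing $\cN$ as a zero locus in a smooth stack. The statement is local on the target of $\delta$, and $\delta$ takes the same value on an extension as on the direct sum. So we restrict all stacks to an affine open subset of the target and work with global sections.

\emph{The ambient stack.} The sheaves $F\in\cP_{2n}$, with their subsheaves $F'$ and quotients $F''$ in the given classes, form a bounded family. Choose a line bundle $\cO(1)$ on $C_0$ such that all their twists are globally generated and have no $\HHH^1$. Let $F_1$ be the kernel of $F_0=\HHH^0(F(1))\otimes\cO(-1)\to F$, and put $\cV^i(F,V)=\Hom(BF_i,V)$. These are vector bundles, exact in $F$ and in $V$, and
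\[
\RHom(BF,V)=[\cV^0(F,V)\to\cV^1(F,V)].
\]
The total space $\cY$ of $\cV^0$ over $\cP_{2n}\times\cT_n$ is smooth, and $\cN$ is the derived zero locus of a section of $\cV^1$. Let $\mathrm{Kos}$ be its Koszul complex. Define $\cY'$, $\cY''$, $\mathrm{Kos}'$ and $\mathrm{Kos}''$ in the same way for the classes of $\bt'$ and $\bt''$. The complex $T$ is defined on $\cY$. Its cohomology on $\cU$ is that of $\mathrm{Kos}\otimes T$ on any open substack of $\cY$ that meets $\cN$ in $\cU$.

\emph{The stratum.} Let $\cS$ parametrise points $(F,V,\psi)$ of $\cY$ with subsheaves $F'\subset F$ and $V'\subset V$ in the given classes, such that $\psi$ maps to zero in $\cV^0(F',V'')$. It is projective over $\cY$, and its fibre over a triple is the scheme of subtriples in the class of $\bt'$.

There is also a projection $\pi\colon\cS\to\cY'\times\cY''$. It exhibits $\cS$ as an open substack of a torsor under $\cV^0(F'',V')$ over the total space of
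\[
\RHom(F'',F')[1]\oplus\RHom(V'',V')[1].
\]
So $\cS$ is smooth. Over the locus where $F'\oplus F''\in\cP_{2n}$ it is the whole torsor, because an extension has no more torsion than the direct sum. The cone $N$ of $\mathrm{T}_\cS\to\mathrm{T}_\cY$ is an extension of $\RHom(F',F'')[1]\oplus\RHom(V',V'')[1]$ by $\cV^0(F',V'')$.

For $(\bt',\bt'')\in\cZ$ we have $\Hom(\bt',\bt'')=0$, since the graph of a nonzero morphism would violate (2) for $\bt'\oplus\bt''$. This is the tangent space to the scheme of subtriples. By (1) and (2), the fibres of $\cS\to\cY$ over $\cU$ are therefore empty or reduced points. So $\cS\to\cY$ is a closed immersion, with normal bundle $N$, over an open substack of $\cY$ that meets $\cN$ in $\cU$. By Lemma~\ref{lem:local} it suffices to show that the complexes
\begin{equation}\label{eq:appendix}
\mathrm{Kos}\otimes T\otimes\det N\otimes N^{\otimes j},\qquad j\geq0,
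\end{equation}
have no cohomology on the corresponding open part of $\cS$.

They are supported over $\cN$, so we may use any open part of $\cS$ with the same points over $\cN$. By (1) we can take $\pi^{-1}(\mathcal{W})$, where $\mathcal{W}\subset\cY'\times\cY''$ is open, satisfies $F'\oplus F''\in\cP_{2n}$, and meets the support of $\mathrm{Kos}'\boxtimes\mathrm{Kos}''$ in $\cZ$.

\emph{The graded pieces.} Call a complex on $\mathcal{W}$ \emph{mixed} if it lies in the thick subcategory generated by the products of one of $(F'_a)^\vee$, $(V'_a)^\vee$ with one of $F''_b$, $V''_b$. The derived category of a product of curves is generated by exterior products. So $\RHom(F',F'')$, $\RHom(V',V'')$ and the $\cV^i(F',V'')$ are mixed, as are the duals of $\RHom(F'',F')$, $\RHom(V'',V')$ and the $\cV^i(F'',V')$. In particular $N$ is filtered by pullbacks of mixed complexes. Likewise $\pi_*\cO$ has an exhaustive filtration by summands of tensor products of mixed complexes, the empty product included.

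On $\cS$ the bundle $\cV^1$ has a filtration with graded pieces
\[
\cV^1(F'',V'),\qquad\cV^1(F',V')\oplus\cV^1(F'',V''),\qquad\cV^1(F',V''),
\]
and our section vanishes in the last of these. Hence $\mathrm{Kos}$ has a finite filtration whose graded pieces are sums of shifted pullbacks of
\[
(\mathrm{Kos}'\boxtimes\mathrm{Kos}'')\otimes{\textstyle\bigwedge^i}\cV^1(F'',V')^\vee\otimes{\textstyle\bigwedge^{i'}}\cV^1(F',V'')\otimes\det\cV^1(F',V'')^{-1}.
\]
By \eqref{eq:triplehom} we have $\det N\otimes\det\cV^1(F',V'')^{-1}=\det\RHom(\bt',\bt'')^{-1}$. Finally, $T$ has a filtration whose associated graded complex is the pullback of its value on the direct sum.

By the projection formula, the cohomology of \eqref{eq:appendix} is thus obtained by cones, summands and filtered colimits from complexes
\[
\RG\bigl(\cZ,\ T|_{\bt'\oplus\bt''}\otimes\det\RHom(\bt',\bt'')^{-1}\otimes M_1\otimes\dots\otimes M_d\bigr)
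\]
with all $M_i$ mixed. These vanish by \eqref{eq:contribution}.\qed

\end{document}
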